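\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nr}[1]{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection\ \ #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\End}{\mathcal End}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\T}{\Theta}

\title{On the Hitchin System in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\nr{}
Let $C$ be a smooth complex projective curve of genus $g\ge2$ with canonical bundle $K$. Let $\cM$ be the moduli space of semi-stable bundles of rank $r\ge 2$ with trivial determinant on $C$. A cotangent vector at a stable bundle $E$ is a Higgs field $\Phi\in H^0(\End_0E\otimes K)$. The hamiltonians of Hitchin's integrable system \cite{H} are the coefficients of $\det(\la+\Phi)$.

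The natural coordinates on $\cM$ come from theta functions. Put $J=Pic^{g-1}(C)$, $L=\cO_J(r\T)$ and $V=H^0(J,L)$. The ample generator of $Pic(\cM)$ defines the rational map (\cite{BNR})
$$
\Delta:\cM\dashrightarrow \PP V,\qquad E\mapsto D=\{\xi\in J:\ H^0(E\otimes\xi)\neq0\}.
$$
Once an equation $\theta\in V$ of $D$ is chosen, its differential is a map $d\Delta:H^1(\End_0E)\to V/\theta$. By transposition, each $p\in\theta^\perp\subset V^*$ gives a Higgs field $\Phi_p$. The problem is to compute, in terms of $\theta$ and $p$, the polynomial
\begin{equation}\label{P}
P=\det(\la+\Phi_p)=\la^r+\sum_{k=2}^r h_k(p)\la^{r-k},\qquad h_k\in S^k(V/\theta)\otimes H^0(K^k).
\end{equation}
Here $\la$ is the fibre coordinate of $K$, so that $P$ gives a form $P_x$ of degree $r$ on $K_x\oplus\theta^\perp$ for each $x\in C$.

For $r=2$, van Geemen and Previato \cite{GP} showed that on the covectors coming from points of $D$ the Hitchin map is the square of the Gauss map. For $r=g=2$ they deduced the hamiltonians up to functions on the base. Gaw\c{e}dzki and Tran-Ngoc-Bich \cite{GT} removed this ambiguity; see also \cite{HL}, and \cite{BEHLV} for odd degree. In higher genus there are descriptions by Hecke or Tyurin parameters \cite{ER}, \cite{K}. These are auxiliary coordinates, in which the bundle is presented by gluing data. In this paper we solve the problem in theta coordinates, for every rank and every non-hyperelliptic curve.

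\nr{}
Write $J=\CC^g/\Lambda$, with coordinates $u_i$ corresponding to a basis $\omega_i$ of $H^0(K)$, and view $V$ as the space of theta functions of order $r$. For a function $f$ on $\CC^g$ put $df=\sum(\partial f/\partial u_i)\,\omega_i$. Let $\phi(u)\in V^*$ be evaluation at $u$; its coordinates are the values at $u$ of a basis of theta functions. Let
$$
Z=\{\theta=d\theta=0\}
$$
be the singular locus of $D$. We use the letters $D$, $Z$ also for the inverse images in $\CC^g$. For $n\in\theta^\perp$ let $\partial_n$ be the derivative with respect to $p$ in the direction $n$, and extend this notation linearly to $n\in\theta^\perp\otimes H^0(K)$.

\nr{Theorem.}\label{main}
{\it Let $C$ be any non-hyperelliptic curve, let $r\geq2$, and let $E\in\cM$ be general. Then every Higgs field on $E$ is a $\Phi_p$. If $g\ge4$, the Hitchin polynomial $P$ is the only expression of the shape {\rm(\ref{P})} which satisfies
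\begin{align*}
&\Big(\tfrac1r\,d\theta(u)\,\partial_\la+\partial_{\phi(u)}\Big)^2P=0\quad\mbox{for }u\in D,\tag{A}\\
&\partial_{\phi(z)}P=0,\quad \sum_j c_j\,\partial_{d\phi(z_j)}P=0\quad\mbox{for }z,z_j\in Z\mbox{ with }\sum_jc_j\phi(z_j)=0.\tag{B}
\end{align*}
If $g=3$, the same holds with {\rm(B)} replaced by the linear equations {\rm(B$'$)} of {\rm\ref{defB}}.}

\medskip
Cramer's rule then gives all the hamiltonians at once, with no undetermined factors, as a quotient of two determinants (\ref{formula}). For $g\ge 4$ the entries are made from values of abelian theta functions and their first derivatives, and the bundle does not appear in them. For $g=3$ the divisor $D$ is smooth, and (B$'$) uses the tangent space to $\Delta(\cM)$ in place of $Z$. For $r=2$, equation (A) reads $h_2(\phi(u))=-\frac14d\theta(u)^2$, which is the identity of \cite{GP}.

One might hope to include hyperelliptic curves, or to find polynomial hamiltonians like those of \cite{GP}. In higher rank both are impossible.

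\nr{Theorem.}\label{sharp}
{\it Let $r\ge3$.

{\rm(1)} If $C$ is hyperelliptic (for instance if $g=2$), then $P$ is not a function of $(\theta,p)$, even generically.

{\rm(2)} If $C$ is a general curve of genus $g\ge3$, then $h_2$ is not the restriction of a polynomial in $(\theta,p)$.}

\nr{}
The main step is to find, for $x\in C$, the covectors $p$ with $\Phi_p(x)=0$. We show that they are obtained by differentiating the linear relations between the singular points of $D$ in the direction tangent to $C$ at $x$. The tools are Mukai's Fourier transform \cite{M} and the Gulliksen--Neg{\aa}rd complex \cite{GN}. Singular points of $D$ were used earlier by Hitching and Hoff \cite{HH}, who recover $E$ from a tangent cone when $C$ is general and $g$ is large compared with $r$ (see also \cite{BrV}).

Section 2 collects properties of a general bundle. The main step is carried out in Section 3, and for genus three in Section 4. The two theorems are proved in Sections 5 and 6.

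\section{Higgs fields}

\nr{}\label{basic}
We recall some standard deformation theory (cf.\ \cite{L}). In a family of bundles $F$ on $C$, the cohomology is computed locally on the base by a matrix $\mu$. One can choose $\mu$ to vanish at a given point. Its derivative there along $\beta\in H^1(\End\, F)$ is the cup product $\beta:H^0(F)\to H^1(F)$. So the differentials of its entries are the Higgs fields
$$
s\otimes t,\qquad s\in H^0(F),\quad t\in H^0(F^*\otimes K).
$$
These are conormal to the locus where $h^0$ keeps its value. If $\chi(F)=0$, the theta divisor is $\det\mu=0$.

The tangent space to $\cM\times J$ at a point $(E,\xi)$ with $E$ stable is $H^1(\End_0E)\oplus H^1(\cO)=H^1(\End\,E)$. The two components of a covector are its trace-free part and its trace. Serre duality is normalized so that $du_i$ corresponds to $\omega_i$. For $r=2$ the next lemma is in \cite{GP}.

\nr{Lemma.}\label{rankone}
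{\it Let $u$ be a smooth point of $D$ and $\xi$ the corresponding line bundle. Then $H^0(E\otimes\xi)$ and $H^0(E^*\otimes K\xi^{-1})$ are one dimensional, and for suitable generators $s,t$ we have $\frac1rd\theta(u)+\Phi_{\phi(u)}=s\otimes t$.}

\pf If $h^0(E\otimes\xi)\geq2$, then $\det\mu$ vanishes to second order. So $h^0=1$. Lift $\Delta$ locally to $E'\mapsto\theta_{E'}\in V$. The function $\theta_{E'}(u')$ is a unit times $\det\mu$, so its differential at $(E,u)$ is some $s\otimes t$. The two components of this differential are $\Phi_{\phi(u)}$ and $d\theta(u)$.\qed

\nr{}\label{GN}
We shall use the following theorem (\cite{GN}; \cite{BV}, 2.26). Let $\mu$ be a square matrix over a regular local ring whose submaximal minors generate an ideal $I$ of codimension $\geq4$, or the unit ideal. Then the zero scheme of $I$ is empty or Cohen--Macaulay of pure codimension $4$. Moreover, every matrix $\dot\mu$ with $\tr(\mathrm{adj}(\mu)\dot\mu)=0$ has the form $X\mu-\mu Y$.

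\nr{Lemma.}\label{sing}
{\it Let $g\ge3$, and assume that $C$ is non-hyperelliptic or that $r\ge3$. For general $E$, the submaximal minors of $\mu$ define $Z$ as a reduced subscheme of $J$, which is empty or of pure codimension $4$. In particular $D$ is normal and irreducible.}

\pf A general $E$ has no non-zero nilpotent Higgs field \cite{La}. Put $F=E\otimes\xi$. For non-zero $s,t$ as in \ref{basic} we get $\tr(s\otimes t)\ne0$. Hence $D$ is smooth where $h^0(F)=1$, and $Z=\{h^0(F)\ge2\}$ as a set. If $h^0(F)=k$, the bilinear map $\tr(s\otimes t)$ has no zero divisors, so its image spans a space of dimension $\ge2k-1$. Thus $\{h^0(F)\ge3\}$ has codimension $\ge5$ in $J$.

Now consider the points of $\cM\times J$ where $h^0(F)=2$. Where the four Higgs fields $s_i\otimes t_j$ are independent, the minors define a smooth subscheme of codimension $4$. By generic smoothness the same is true in the fibre over a general $E$.

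At the other points $s_1\otimes t_2=s_2\otimes t_1$ in suitable bases. Then $s_1/s_2$ is a rational function of degree $\ge d$, where $d=2$ if $C$ is hyperelliptic and $d=3$ if not. Fix $x_0\in C$. Some combination $s$ of $s_1,s_2$ is a section of $F'=F(-x_0-Y)$, for an effective $Y$ of degree $d-1$. For fixed $Y$, the locus $h^0(F')>0$ has codimension $\ge rd+1$, by \ref{basic} applied to $s\otimes H^0(F'^*\otimes K)$. So these points form a set of codimension $\geq rd+1-(d-1)\ge5$.

For general $E$ the scheme of minors is therefore smooth of codimension $4$ outside a set of codimension $\ge5$. By \ref{GN} it is reduced and pure. Finally $D$ is a connected hypersurface which is smooth in codimension one.\qed

\nr{}\label{N}
Until Section 6, $C$ is non-hyperelliptic. Let $N=(\CC^g\otimes\cO)/K^{-1}$ be the normal bundle of $C$ in its Jacobian. The vector $v_x=(\omega_1(x),\dots,\omega_g(x))$ gives a section of $N$ with zero divisor $x$, hence a subbundle $\cO(x)\subset N$. Let
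$$
\delta_x:\mathfrak{gl}(E_x)\longrightarrow H^1(\End\,E)
$$
be the coboundary map of $\End\,E\subset\End\,E(x)$. Its transpose is the evaluation of Higgs fields at $x$. (A local coordinate at $x$ is understood.)

\nr{Lemma.}\label{van}
{\it A general $E$ has the following properties.

{\rm(1)} $H^0(\End_0E(x))=0$ for all $x\in C$.

{\rm(2)} If $g\ge4$, then $H^0(\End_0E\otimes N/\cO(x))=0$ for general $x\in C$.

{\rm(3)} For $k\le r$, all sections of $S^k(\End_0E)^*$ are given by invariant polynomials on $\mathfrak{sl}_r$.}

\pf The conditions are open, and every bundle with trivial determinant deforms to a general one. So it suffices to give an example for each. For (3), take a representation $\pi_1(C)\to SU(r)$ with dense image. The holomorphic sections of a unitary flat bundle are its invariants \cite{NS}.

For the others, let $E_0=\bigoplus M_i$, where the $M_i$ are general line bundles of degree $0$ with trivial product. Each $\al_{ij}=M_iM_j^{-1}$, $i\ne j$, is general in $Pic^0(C)$. Deform $E_0$ to $E_t$ in a direction $(\beta_{ij})$, $\beta_{ij}\in H^1(\al_{ij})$. Let $G$ be a bundle with $H^0(G\otimes\al_{ij})=0$. The sections of $\End_0E_0\otimes G$ are the diagonal matrices $(d_i)$ with $d_i\in H^0(G)$ and $\sum d_i=0$. The cohomology of $\End_0E_t\otimes G$ is computed by a matrix $t\,m(t)$, where up to sign
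$$
m(0):(d_i)\longmapsto\big((d_i-d_j)\cup\beta_{ij}\big).
$$
If $m(0)$ is injective, then $H^0(\End_0E_t\otimes G)=0$ for small $t\neq0$.

\smallskip
(1) Take $G=\cO(x)$. As $\al_{ij}\notin C-C$, the description above holds for all $x$, locally with $x$ as a parameter. The kernel of $H^1(\al_{ij})\to H^1(\al_{ij}(x))$ is a line, namely the image of $x$ under the finite map given by $|K\al_{ij}^{-1}|$. So we can choose $\beta_{ij}$ and $\beta_{ji}$ in such a way that for no $x$ both lie in these kernels. Then $m(0)$ is injective for every $x$, and (1) follows because $C$ is compact.

\smallskip
(2) Take general points $x_1=x,x_2,\dots,x_{g-3},y$ and put $B=K(-\sum x_i)$. By the general position theorem, $|B|$ is a net and $|B(-y)|$ is a pencil, both without base points. Put $G=(H^0(B)^*\otimes\cO)/B^{-1}$, a bundle of rank two and degree $g+1$. As in \cite{GL}, projection from the points gives exact sequences
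$$
0\to\textstyle\bigoplus\cO(x_i)\to N\to G\to0,\qquad 0\to\cO(y)\to G\to B(-y)\to0.
$$
By (1) and the first sequence, it suffices to obtain $H^0(\End_0E\otimes G)=0$. The second sequence gives $H^0(G)=H^0(B)^*$. Since $H^0(G^*)=0$, a quotient line bundle of $G$ is non-trivial and globally generated. So it has degree $\ge3$.

{\it Suppose $g\ge5$.} We claim that $H^0(G\otimes\eta)=0$ for general $\eta$ of degree one. If $G$ is semi-stable, this follows from $\chi(G\otimes\eta)=5-g\le0$ and Raynaud's theorem that a general twist of a semi-stable rank two bundle has $h^0=\max(0,\chi)$ \cite{R}. Otherwise $G$ is an extension of two line bundles of degree $\le g-2$, and the claim is clear.

Let $y,y'$ have distinct images under $|B|$. For $i<j$, let $\beta_{ij}$ span the kernel of $H^1(\al_{ij})\to H^1(\al_{ij}(y))$, and define $\beta_{ji}$ in the same way with $y'$. By the claim, $d\cup\beta_{ij}=d\cup\beta_{ji}=0$ forces $d(y)=d(y')=0$. Thus $d=0$, and $m(0)$ is injective.

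{\it Suppose $g=4$}, so $B=K(-x)$. We first show, for $\al\in Pic^0(C)$:
\begin{equation}\label{bad}
H^0(G\otimes\al)\ne0\ \Longrightarrow\ \al\in C-C,\ \mbox{ or }\ h^0(\al\gamma(-x))>0\mbox{ for a trigonal bundle }\gamma.
\end{equation}
A section gives a line subbundle $\al^{-1}(Y)\subset G$, with $Y$ effective of degree $\le2$. If this subbundle has no section, the quotient has three independent sections. By Clifford's theorem $Y=0$ and the quotient is $K(-x')$ for some point $x'$, so $\al\in C-C$. Otherwise $\al=\cO(Y-Y')$ with $Y'$ effective. If $\deg Y'=2$, the quotient $K(-x-Y')$ is trigonal, and so is $\gamma=\cO(x+Y')$. This proves (\ref{bad}).

Let $r\geq3$. For general $\al$ we get $h^0(G\otimes\al)=0$ and $h^1(G\otimes\al)=1$. The pairing $H^0(G)\otimes H^1(\al)\to H^1(G\otimes\al)$ is given by the tensor which spans the kernel of multiplication on $H^0(B)\otimes H^0(K\al^{-1})$. This tensor does not have rank one. If it had rank two, then $K\al^{-1}$ would be the sum of an effective divisor and the moving part of a pencil in $|B|$. That moving part is $B$, some $B(-y)$, or a trigonal bundle, so such $\al$ depend on at most three parameters. Hence the pairing is perfect.

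Thus each $\beta_{ij}$ imposes one linear condition, of our choice, on $d_i-d_j\in\CC^3$. The complete graph on $r\ge3$ vertices with doubled edges contains three edge-disjoint spanning trees. (This is clear for $r=3$, and each further vertex can be joined to the first three.) Using the $k$-th coordinate of $\CC^3$ on the $k$-th tree makes $m(0)$ injective.

Let $r=2$. No point of order two lies in $C-C$. As $x$ is general, a point $\al$ of order two satisfies the second alternative of (\ref{bad}) only if $\al\gamma$ is the other trigonal bundle. There is at most one such $\al$. Let $a_i,b_i$ be standard generators of $\pi_1(C)$. Send $a_1,a_2$ to the quaternions ${\bf i},{\bf j}\in SU(2)$ and the other generators to $1$. Then $\End_0E$ is a sum of three line bundles of order two. Using $a_3,a_4$ instead gives three different ones. One of these two bundles has $H^0(\End_0E\otimes G)=0$.\qed

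\section{The singular locus of $D$}

\nr{}
From now on $E$ is general. Let $\mathcal P$ be a Poincar\'e bundle on $C\times J$, normalized at a point of $C$. We embed $C$ in $\hat J=Pic^0(J)$ by $x\mapsto\mathcal P_x$; this is an Abel--Jacobi embedding. We identify $H^1(\cO_J)=T_0\hat J$ with $\CC^g$ by the principal polarization. Put
$$
\cF=R^1pr_{J*}(E\otimes\mathcal P)=\mathrm{coker}\,\mu .
$$
This sheaf is Cohen--Macaulay of rank one on the normal variety $D$, so $\mathcal Hom(\cF,\cF)=\cO_D$. The sheaf $\mathcal Ext^1(\cF,\cF)$ consists of the matrices $\dot\mu$ modulo those of the form $X\mu-\mu Y$, and the higher $\mathcal Ext$ sheaves vanish. By \ref{GN} and \ref{sing}, the map $\dot\mu\mapsto\tr(\mathrm{adj}(\mu)\dot\mu)$ is an isomorphism
$$
\mathcal Ext^1(\cF,\cF)\cong\cI:=I_Z\cdot L|_D .
$$
(If $\tr(\mathrm{adj}(\mu)\dot\mu)$ is a multiple of $\det\mu$, subtract a multiple of $\mu$ from $\dot\mu$ and apply \ref{GN}.) For a line bundle $M$ on $J$ we obtain an exact sequence, functorial in $M$:
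\begin{multline}\label{seqJ}
0\to H^1(D,M)\to\Ext^1(\cF,\cF\otimes M)\to H^0(\cI\otimes M)\\
\to H^2(D,M)\to\Ext^2(\cF,\cF\otimes M)\to H^1(\cI\otimes M).
\end{multline}

Up to a shift, $\cF$ is the Fourier transform of the sheaf $\cS=E\otimes\xi_0$ on $C\subset\hat J$, where $\xi_0$ is the origin of $J$. The transform is an equivalence of derived categories, and it exchanges translations and tensor products with $Pic^0$ \cite{M}. So the algebras $\Ext^*(\cF,\cF)$ and $\Ext^*(\cS,\cS)$ coincide. For $v\in H^1(\cO_J)$, the class $\epsilon_v=id_\cF\otimes v$ corresponds to the first order translation of $\cS$ along $v$. Since $\mathcal Ext^k(\cS,\cS)=\End\,E\otimes\wedge^kN$, we have exact sequences, compatible with products:
\begin{equation}\label{seqC}
0\to H^1(\End\,E\otimes\wedge^{k-1}N)\to\Ext^k(\cF,\cF)\stackrel{\pi}{\to} H^0(\End\,E\otimes\wedge^kN)\to0 .
\end{equation}
Here $\pi(\epsilon_v)=\pm id\otimes v$. It follows that the composition
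\begin{equation}\label{inj}
H^k(\cO_J)=\wedge^k\CC^g\to\Ext^k(\cF,\cF)\stackrel{\pi}{\to}H^0(\End\,E\otimes\wedge^kN)\quad\mbox{is injective for }k<g.
\end{equation}
Indeed, an element of its kernel has zero wedge product with every $v_x$.

\nr{Proposition.}\label{tangent}
{\it The map $d\Delta$ is injective. If $g\ge4$, its image is $\{w\in V:\ w|_Z=0\}/\theta$.}

\pf The map $H^1(\End\,E)\subset\Ext^1(\cF,\cF)\to H^0(\cI)$ sends a deformation of $E$ to the derivative of $\det\mu$. It takes values in
$$
H^0(D,L)=V/\theta\ \oplus\ \langle\partial\theta/\partial u_1,\dots,\partial\theta/\partial u_g\rangle .
$$
On $H^1(\End_0E)$ it is $d\Delta$, and it maps $H^1(\cO_C)$ isomorphically onto the second summand. By (\ref{seqJ}), an element of its kernel comes from $H^1(\cO_D)=H^1(\cO_J)$. It is also killed by $\pi$, so it is zero by (\ref{inj}).

Let $g\geq4$. Then $H^2(\cO_D)=H^2(\cO_J)$, which injects into $\Ext^2(\cF,\cF)$. So $\Ext^1(\cF,\cF)$ maps onto $H^0(\cI)$. Lemma \ref{van} gives $H^0(\End_0E\otimes N)=0$, and Max Noether's theorem gives $H^0(N)=\CC^g$. Hence $\Ext^1(\cF,\cF)=H^1(\End\,E)\oplus H^1(\cO_J)$, and $H^1(\End\,E)\cong H^0(\cI)$. Now intersect with $V/\theta$.\qed

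\nr{Proposition.}\label{key}
{\it Let $g\ge4$. For $x\in C$, let $R_x\subset\theta^\perp$ be the span of the directions occurring in {\rm(B)} at $x$, that is, of the vectors
$$
\phi(z)\quad\mbox{and}\quad\sum c_j\,d\phi(z_j)(x)\qquad\Big(z,z_j\in Z,\ \ \sum c_j\phi(z_j)=0\Big).
$$
Then $R_x\subset\{p:\Phi_p(x)=0\}$, with equality for general $x$.}

\pf Put $v=v_x$, and write $w_v$ for the derivative of $w\in V$ along $v$. The annihilator $W\subset V$ of $R_x$ consists of the $w$ such that $w$ vanishes on $Z$ and $w_v$ agrees on $Z$ with an element of $V$. We must compare $W/\theta$ with $d\Delta(\delta_x\mathfrak{sl}(E_x))$.

The bundle of first order jets of $L$ along $v$ is an extension of $L$ by $L$, whose class is a non-zero multiple of $v\in H^1(\cO_J)$. Its sections are the pairs $(w,w_v+w')$ with $w,w'\in V$. As $Z$ is reduced, an element $w\in H^0(I_ZL)$ lies in $W$ if and only if $v\cup w=0$ in $H^1(J,I_ZL)$.

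The same argument shows that $H^1(\cO_J)\cup\theta=0$, since all derivatives of $\theta$ vanish on $Z$. So the sequence $0\to\cO_J\to I_ZL\to\cI\to0$ gives an injection $H^1(I_ZL)\subset H^1(\cI)$.

By \ref{tangent} we may write $w|_D=d\Delta(\beta)$ with $\beta\in H^1(\End_0E)$. Up to sign, $v\cup w$ is the image in $H^1(\cI)$ of the product $\beta\epsilon_v\in\Ext^2(\cF,\cF)$. By (\ref{seqJ}), $w\in W$ if and only if $\beta\epsilon_v$ comes from $H^2(\cO_J)$. But $\pi(\beta\epsilon_v)=0$, because $\pi(\beta)=0$. So by (\ref{inj}) the condition is $\beta\epsilon_v=0$.

In (\ref{seqC}), the class $\pm\beta\epsilon_v$ is the image of $\beta$ under multiplication by the section $v$ of $N$:
$$
H^1(\End_0E)\longrightarrow H^1(\End_0E(x))\longrightarrow H^1(\End_0E\otimes N).
$$
The first map has kernel $\delta_x\mathfrak{sl}(E_x)$. The second is injective for general $x$, by \ref{van}(2). Thus $W/\theta\supset d\Delta(\delta_x\mathfrak{sl}(E_x))$, with equality for general $x$. Taking annihilators gives the result.\qed

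\section{The genus three case}

\nr{Definitions.}\label{defB}
Let $g=3$. Then $D$ is a smooth surface and $\cI=L|_D=K_D$. Let
$$
T=\mathrm{Im}(d\Delta)\oplus\langle\partial\theta/\partial u_i\rangle\ \subset H^0(D,L)
$$
be the image of $H^1(\End\,E)$, and let $T\cdot V\subset H^0(D,L^2)$ be the span of the products. For $y\ne x$ near $x$, put $v=\frac1r\int_x^y\omega\in\CC^3$ and
$$
W_{x,y}=\{w\in V:\ w(u+v)f(u-v)|_D\in T\cdot V\ \mbox{ for all }f\in V\}.
$$
This is the kernel of a matrix which is holomorphic in $y$, so it has a limit $W_x\subset V$ as $y\to x$. For $r\geq3$ we impose
\begin{equation*}
\partial_nP_x=0\qquad\mbox{for }x\in C,\ n\in W_x^\perp.\tag{B$'$}
\end{equation*}
For $r=2$ no equation (B$'$) is imposed.

\nr{Lemma.}\label{mult}
{\it For $r\ge3$, the kernel of the map $H^0(D,L^2)\to H^2(D,L)$ in {\rm(\ref{seqJ})} is $T\cdot V$.}

\pf We must show that $H^1(\End\,E)\otimes V\to\Ext^1(\cF,\cF\otimes L)$ is onto. In a family of bundles, classes in $H^1(\End\,E)$ extend to nearby fibres. So surjectivity at one point implies that $\Ext^1$ commutes with base change near that point, and Nakayama's lemma gives surjectivity nearby.

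We may thus take $E=\bigoplus M_i$ as in \ref{van}. Then $\cF=\bigoplus\cF_i$, where $\cF_i$ is a line bundle on a translate $\T_i$ of the smooth surface $\T$. We treat each summand $\Ext^1(\cF_i,\cF_j\otimes L)$. The restriction sequences and the vanishing of higher cohomology of ample bundles on $J$ show that $V$ maps onto $H^0(\T_i,L)$ and onto $H^0(\T_i\cap\T_j,L)$.

Let $i=j$. Since $H^1(\T_i,L)=0$, the summand injects into $H^0(\T_i,L(\T_i))$. The space $H^1(\cO_C)$ gives three sections which generate $\cO_{\T_i}(\T_i)$. By their Koszul complex, it suffices to know that
$$
H^1(\T_i,L(-\T_i))=H^2(\T_i,L(-2\T_i))=0.
$$
This holds because, for $k\le3$, the bundle $L(-k\T_i)$ on $J$ is ample or a non-trivial element of $Pic^0(J)$.

Let $i\ne j$. Then $X=\T_i\cap\T_j$ is a smooth connected curve, $Q=\mathcal Ext^1(\cF_i,\cF_j)$ is a line bundle on $X$, and the summand is $H^0(X,Q\otimes L)$. At $\xi\in X$, the map from $H^1(M_i^{-1}M_j)\cong\CC^2$ to $Q$ is dual to the multiplication
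$$
H^0(M_i\xi)\otimes H^0(KM_j^{-1}\xi^{-1})\to H^0(KM_iM_j^{-1}).
$$
So these two sections generate $Q$. The resulting map $X\to\PP^1$ has degree $6$, the number of ways to write a reduced divisor of degree $4$ as an ordered sum of two effective divisors of degree $2$. Thus $\deg Q=6$.

By the base point free pencil trick we need $H^1(X,L\otimes Q^{-1})=0$. Dually, we need $H^0(X,Q\otimes L'^{-1})=0$, where $L'=L(-\T_i-\T_j)$ has degree $6(r-2)$ on $X$. This is clear for $r\ge4$. For $r=3$ we have $L'=\cO(\T_k)$, with $k$ the third index. The Koszul complex of $X\subset J$ then gives $h^0(X,L')=1$. As $h^0(Q)\ge2$, the degree zero bundle $Q\otimes L'^{-1}$ is non-trivial.\qed

\nr{Proposition.}\label{key3}
{\it For $r\ge3$ and every $x\in C$ we have $W_x^\perp=\{p\in\theta^\perp:\Phi_p(x)=0\}$.}

\pf The functions $w(u+v)$ and $f(u-v)$ are the sections of $L\otimes\al$ and $L\otimes\al^{-1}$, where $\al=(\mathcal P_x\mathcal P_y^{-1})^{\pm1}$. Since $\al\neq\cO$, restriction to $D$ is bijective on these sections, and $H^1(D,\al)=0$. By Serre duality on $D$, a class in $H^2(D,\al)$ vanishes if its products with all the $f(u-v)$ do. So (\ref{seqJ}) and Lemma \ref{mult} identify $W_{x,y}$ with
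$$
\Ext^1(\cF,\cF\otimes\al)=\Ext^1(\cS,\cS'),
$$
where $\cS'$ is the translate of $\cS$ by $\al$. As $C$ is not hyperelliptic, the supports of $\cS$ and $\cS'$ meet in a single point, with distinct tangents. Hence $\dim W_{x,y}=r^2$.

Say this point is $x$ on the first curve and $y$ on the second; the other sign is treated in the same way. Trivialize $\cS$ near $x$. A matrix $a$ defines the class
$$
\cS\to\cS|_x\stackrel{a}{\longrightarrow}\cS'(y)|_y\to\cS'[1],
$$
which is holomorphic in $y$ and equals $\delta_xa$ for $y=x$. Let $\sigma_a(y)\in H^0(D,L\otimes\al)$ be its image. The map $a\mapsto\sigma_a(x)$ is injective, by \ref{van}(1) and the proof of \ref{tangent}. So for $y\neq x$ near $x$, the $\sigma_a(y)$ make up $W_{x,y}$.

Any $w\in W_x$ is the value at $x$ of a holomorphic family $w_y\in W_{x,y}$. We have $w_y(u+v)|_D=\sigma_{a(y)}(y)$, and the injectivity at $x$ shows that $a(y)$ is holomorphic there. Hence $w|_D=\sigma_{a(x)}(x)$. This lies in $V/\theta$, so $\tr\,a(x)=0$. Thus $W_x$ is contained in the inverse image of $d\Delta(\delta_x\mathfrak{sl}(E_x))$ in $V$. Both spaces have dimension $r^2$, so they are equal.\qed

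\section{Computing the Hitchin map}

\nr{Lemma.}\label{det}
{\it A form $F$ of degree $r$ on $r\times r$ matrices satisfies $\partial_A^2F=0$ for all matrices $A$ of rank one if and only if it is a multiple of the determinant.}

\pf The determinant is affine-linear in each rank one direction. Conversely, the condition implies that $F$ has degree $\le1$ in each row, so $F$ is multilinear in the rows. Thus $F(hX)=\det(h)F(X)$ for diagonal $h$. The condition is preserved by left multiplication with $GL_r$. So the identity holds for diagonalizable $h$, and hence for all $h$.\qed

\nr{Proof of Theorem \ref{main}.}
The first assertion is Proposition \ref{tangent}. The polynomial $P$ satisfies (A) at smooth points of $D$ by \ref{rankone} and \ref{det}, and so on all of $D$. It satisfies (B) or (B$'$) by \ref{key} and \ref{key3}. Let $P'=\la^r+\sum h'_k\la^{r-k}$ be another solution.

Assume $(g,r)\neq(3,2)$. By \ref{tangent} and \ref{van}(1), the map of bundles
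$$
\theta^\perp\otimes\cO_C\longrightarrow\End_0E\otimes K,\qquad p\mapsto\Phi_p
$$
is surjective at every point. By \ref{key} and \ref{key3}, the value of $h'_k(p)$ at a general $x$ depends only on $\Phi_p(x)$. So $h'_k$ is a section of the subbundle $S^k(\End_0E)^*$ of $S^k(V/\theta)\otimes K^k$. By \ref{van}(3) we get $P'=F(\la+\Phi_p)$, where $F$ is a conjugation invariant form of degree $r$ on $\mathfrak{gl}_r$ with $F(1)=1$.

Take one smooth point $u\in D$ and a point $x$ with $d\theta(u)(x)\ne0$. By \ref{rankone}, equation (A) says that $\partial_A^2F=0$ for a rank one matrix $A$ with non-zero trace. The multiples of the conjugates of $A$ are dense among the rank one matrices. Lemma \ref{det} gives $F=\det$, so $P'=P$.

If $(g,r)=(3,2)$, then (A) says that $h_2'-h_2$ vanishes on $\phi(D)$. Lift a component of this difference to $q\in S^2V$. Its image in $H^0(L^2)$ is $\theta f$ for some $f\in V$. The curve has no vanishing even theta constant, so $S^2V\to H^0(L^2)$ is injective \cite{B1}. Hence $q=\theta\cdot f$, which is zero on $\theta^\perp$.\qed

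\nr{}\label{formula}
We can now write down the hamiltonians. Let $m_1,\dots,m_n$ be a basis of the space $\bigoplus_{k=2}^r\la^{r-k}S^k(V/\theta)\otimes H^0(K^k)$. Each differential operator in Theorem \ref{main}, followed by evaluation at a point $(x,\la,p)$, is a linear form $\ell$ on such polynomials. By the uniqueness just proved, there are $n$ of these forms with $\det(\ell_i(m_j))\neq0$. For any such choice,
$$
\det(\la+\Phi_p)=\frac1{\det(\ell_i(m_j))}\ \det\begin{pmatrix}
\la^r&m_1&\cdots&m_n\\
\ell_1(\la^r)&\ell_1(m_1)&\cdots&\ell_1(m_n)\\
\vdots&\vdots&&\vdots\\
\ell_n(\la^r)&\ell_n(m_1)&\cdots&\ell_n(m_n)
\end{pmatrix}.
$$

For $k=2,3$ and $k\le r$ there is a shorter formula, since $\mathfrak{sl}_r$ has a single invariant of degree $k$ up to scalars. For $g\ge4$ the proof shows that (B) alone has a line of solutions $\CC\eta_k$ in $S^k(V/\theta)\otimes H^0(K^k)$. This determines $h_k$ up to a function of $E$, as in \cite{GP}. Lemma \ref{rankone} fixes the factor: for any smooth point $u$ of $D$,
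$$
h_k(p)=(1-k)\binom rk\Big(-\frac{d\theta(u)}r\Big)^k\,\frac{\eta_k(p)}{\eta_k(\phi(u))}.
$$

\section{Hyperelliptic curves and denominators}

\nr{Proof of Theorem \ref{sharp}(1).}
Let $\iota$ be the hyperelliptic involution. For $\xi\in J$ we have $\iota^*\xi=K\xi^{-1}$, so $E$ and $\iota^*E^*$ have the same divisor $D$. If $(\theta,p)$ defines $\Phi$ on $E$, it defines $-\iota^*\Phi^t$ on $\iota^*E^*$. The two cubic hamiltonians are $h_3$ and $-\iota^*h_3$.

The map $d\Delta$ is again generically injective. For $g=2$ this is proved in \cite{B2}. For $g\geq3$ the first part of the proof of \ref{tangent} applies, since it needs only Lemma \ref{sing}. The Hitchin map is dominant \cite{H}, so for general $(E,p)$ the differential $h_3$ is general in $H^0(K^3)$. This space contains the invariant differential $dx^3/y^2$, where $y^2=f(x)$ is an equation of $C$. Hence $h_3\ne-\iota^*h_3$.\qed

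\nr{}
For the second part we use the Kummer variety. Choose the origin of $J$ so that $\T$ is the divisor of Riemann's function $\vartheta$. Let $U=H^0(J,2\T)$, with the usual basis $\T_\sigma$, $\sigma\in(\mathbb Z/2)^g$. The points
$$
k_b\in U,\qquad k_b(z)=\vartheta(z+b)\vartheta(z-b)=\sum_\sigma\T_\sigma(b)\T_\sigma(z)
$$
sweep out the Kummer variety in $\PP U$. Given $x\in C$, let $k_b''$ be the second derivative of $k_b$ with respect to $b$ along $v_x$.

\nr{Lemma.}\label{cubic}
{\it Let $r\geq3$, and suppose that $h_2$ is given by a polynomial in $(\theta,p)$. Then every cubic $\gamma$ containing the Kummer variety satisfies $d\gamma_{k_b}(k_b'')=0$ for all $b$ and $x$.}

\pf Fix $x$. By homogeneity, $\tr\,\Phi_p(x)^2$ is given by a polynomial of bidegree $(2,2)$. We view it as a symmetric tensor $\Gamma(\theta)\in V\otimes V$ which is quadratic in $\theta$.

Let $A=\{a\in J^r:\sum a_i=0\}$. The direct sum of line bundles defined by $a$ has theta function $\theta_a(u)=\prod\vartheta(u+a_i)$. As functions of $a$, the coordinates of $\theta_a$ are sections of $\cL=\cO(\T)^{\boxtimes r}|_A$. They form a basis of $H^0(\cL)$, because $h^0(\cL)=r^g$ and the $\theta_a$ span the irreducible Heisenberg module $V$. Let $\Sigma\subset H^0(\cL^2)$ be the span of their products.

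Let $\nabla_i$ be the derivative with respect to $a_i$ along $v_x$, minus the average of these $r$ derivatives. It is tangent to $A$. For general $a$, take smooth points $u,u'$ of $(\theta_a=0)$ on its $i$-th and $j$-th components. The fields $s\otimes t$ of Lemma \ref{rankone} vary continuously when $E$ specializes to the direct sum. We obtain
$$
\Gamma(\theta_a)(u,u')=\Big(\delta_{ij}-\frac1r\Big)\,d\theta_a(u)(x)\;d\theta_a(u')(x)=\sum_l\nabla_l\theta_a(u)\,\nabla_l\theta_a(u').
$$
Now put
$$
\Omega_a=\sum_l\big(\theta_a\otimes\nabla_l^2\theta_a-2\,\nabla_l\theta_a\otimes\nabla_l\theta_a+\nabla_l^2\theta_a\otimes\theta_a\big).
$$
The factors of automorphy of $\cL$ are exponentials of affine functions, so the coordinates of $\Omega_a$ are sections of $\cL^2$. The tensor $\Omega_a+2\Gamma(\theta_a)$ is zero in $(V/\theta_a)^{\otimes2}$, for general $a$ and hence for all $a$. So it equals $\theta_a\otimes f_a+f_a\otimes\theta_a$ for a unique $f_a\in V$. The coordinates of $f_a$ are sections of $\cL$. Therefore the coordinates of $\Omega_a$ lie in $\Sigma$.

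Write $u=c+b$ and $u'=c-b$. Let $\rho_b\in U^{\otimes r}$ be the sum of the $r$ tensors $k_b\otimes\dots\otimes k_b''\otimes\dots\otimes k_b$. Evaluating elements of $U^{\otimes r}$ at $(c+a_1,\dots,c+a_r)$, we have
$$
\theta_a(u)\theta_a(u')=k_b^{\otimes r},\qquad\Omega_a(u,u')=\rho_b-\tfrac1r(k_b^{\otimes r})''.
$$
So for each $c$, the function $\rho_b$ of $a$ lies in $\Sigma$.

We claim that $\rho_b$ lies in the span $S$ of all the $k_{b'}^{\otimes r}$. The isogeny $J\times A\to J^r$, $(c,a)\mapsto(c+a_i)$, has kernel $J[r]$. Pulling back along it identifies $U^{\otimes r}$ with $\mathrm{Hom}_{\mathcal G}(X,H^0(\cL^2))$. Here $X=H^0(J,2r\T)^*$, and $\mathcal G$ is the part of the theta group of $2r\T$ lying over $J[r]$. The images of the elements $s_1,\dots,s_m$ of a basis of $S$ span $\Sigma$, and the image of $\rho_b$ lies in $\Sigma$. By complete reducibility, $\rho_b=\sum s_j\circ t_j$ with $t_j\in\mathrm{End}_{\mathcal G}(X)$.

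The algebra $\mathrm{End}_{\mathcal G}(X)$ is spanned by lifts of the points $\varepsilon\in J[2]$, since $J[2]$ is the orthogonal of $J[r]$ in $J[2r]$. Such a lift sends $k_{b'}^{\otimes r}$ to a multiple of $k_{b'+\varepsilon}^{\otimes r}$, so it preserves $S$. This proves the claim.

It follows that each form $F$ of degree $r$ vanishing on the Kummer variety satisfies $dF_{k_b}(k_b'')=0$. Take $F=\gamma\,l^{r-3}$, where $l$ is a linear form with $l(k_b)\neq0$.\qed

\nr{Proof of Theorem \ref{sharp}(2).}
The conclusion of Lemma \ref{cubic} is a constructible condition on $C$. So it suffices to show that it cannot hold on a non-empty open subset of Teichm\"uller space. Suppose it does. Let $I_3$ be the space of cubics containing the Kummer variety, written in the coordinates $\T_\sigma$. It is non-zero, since for $g\geq3$ the number $\binom{2^g+2}3$ exceeds the dimension $(6^g+2^g)/2$ of the space of even sections of $6\T$. After shrinking the open set, $\dim I_3$ is constant.

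The variations of the period matrix $\tau$ are spanned by the matrices $(\omega_i(x)\omega_j(x))$. By the heat equation, the corresponding variation of $k_b$ is a multiple of $k_b''$. Differentiating $\gamma(k_b)=0$ for a family $\gamma\in I_3$ then gives $\dot\gamma\in I_3$. So $I_3$ is constant. By analytic continuation, a fixed cubic $\gamma\neq0$ vanishes at $(\T_\sigma(b,\tau))_\sigma$ for all $b$ and all period matrices $\tau$ of curves of genus $g$.

Let $\tau$ tend to $\mathrm{diag}(\tau',\tau_3,\dots,\tau_g)$, where $\tau'$ is a period matrix of genus two, and then let $\tau_3,\dots,\tau_g\to i\infty$. Kummer surfaces sweep out a dense subset of $\PP^3$. So $\gamma$ vanishes on the coordinate $\PP^3$ indexed by the plane $(\mathbb Z/2)^2\times0$. Changes of basis in $GL_g(\mathbb Z)$ and translations of $b$ by half periods give the same conclusion for every affine plane in $(\mathbb Z/2)^g$. Any three indices lie in such a plane, so all coefficients of $\gamma$ are zero. This is a contradiction.\qed

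\end{document}
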